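\documentclass[aps,prb,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\mathcal{T}}
\begin{document}

\title{Stability and Exponential Multistability in the Microscopic Model
of Sequential Tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the self-consistent microscopic model of sequential tunneling
for any number $N$ of quantum wells, including backward tunneling and the
contacts. We derive a criterion for stability at fixed voltage which uses
only static quantities and admits barriers with negative differential
conductance. For long superlattices with a bounded number of such barriers,
we obtain the exact number of unstable modes of a nondegenerate state. If
accumulation and depletion walls are both pinned at one current, the number
of stable states at each bias of the plateau grows exponentially with $N$.
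For narrow levels and low temperature, we give an explicit doping window in
which all $2^{N-1}$ arrangements of low and high fields are stable.
\end{abstract}

\maketitle

Resonant tunneling and the Coulomb interaction together produce electric
field domains in weakly coupled superlattices (SL). The result is a sawtooth
$I$--$V$ characteristic on which several stable states share one bias
\cite{grahn,reviews}. Aguado, Platero, Moscoso and Bonilla \cite{apmb}
described this with a microscopic model in which the Transfer Hamiltonian
supplies all the currents, including those at the contacts. They solved it
numerically for a double quantum well (DQW) and for a ten-well SL. In the
DQW they found three coexisting stable states, and bistability only between
two values of the doping. In the SL they found fewer branches than wells.

Analytical results concern simpler models. The discrete drift model neglects
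backward tunneling and prescribes the charge in the first well. For it,
Wacker \emph{et al.} \cite{wmkb} proved that a state is stable at fixed
voltage if no barrier has negative differential conductance (NDC), or if the
product of doping and length is very small. The same model has Hopf
bifurcations at intermediate doping and spatially chaotic stationary
profiles at high doping \cite{mgb}. In the drift-diffusion model \cite{bps},
the pinning of domain walls has been established by a comparison principle
at fixed current \cite{fronts}. Arbitrary stable patterns are also well
known in weakly coupled bistable lattices without a global constraint
\cite{lattice}. A voltage bias, however, couples each barrier to all the
others and destroys the comparison principle. We know of no general criterion
for stability at fixed voltage that covers backward tunneling, microscopic
contacts, or walls containing NDC barriers.

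In this paper we give such a criterion (result I) and determine the number of
unstable modes in a long SL (result II). We then show that two pinned walls,
of any width, imply exponentially many stable states at fixed voltage
(result III). Finally we derive from the microscopic currents a doping window
in which every field pattern is stable (result IV).

We use the model of Ref.~\cite{apmb} in the local form of Ref.~\cite{bps}.
There are $N$ wells of width $w$ and $N+1$ barriers of width $d$, labeled
$i=0,\dots,N$, and the period is $l=w+d$. Only the ground subband $C1$ is
populated, each well is in local equilibrium, and its charge lies on its
central plane. Two simplifications are taken from Ref.~\cite{bps}. The level
offset across an inner barrier with field $F_i$ is $U_i=elF_i$, and the
potential drop in a contact depends only on the field in the adjacent
barrier. We do not linearize the currents in the densities. The particle
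fluxes through the emitter, inner and collector barriers are
\begin{align}
J_0&=\sum_j\int A(\epsilon-\Delta_j)\,\Tr_e(\epsilon,U_0)\,
 S(\epsilon;\mu_e+\phi_e,\mu_1)\,d\epsilon,\nonumber\\
J_i&=\sum_j\int A(\epsilon)A(\epsilon+U_i-\Delta_j)\,\Tr(\epsilon,U_i)
 \nonumber\\
&\qquad\qquad\times S(\epsilon;\mu_i,\mu_{i+1}-U_i)\,d\epsilon,\nonumber\\
J_N&=\int A(\epsilon)\,\Tr_c(\epsilon,U_N)\,
 S(\epsilon;\mu_N,\mu_c-\phi_c)\,d\epsilon,\label{flux}
\end{align}
where $A(\epsilon)=\gamma/(\epsilon^2+\gamma^2)$ and
\begin{equation}
S(\epsilon;\mu,\mu')=k_BT\ln
\frac{1+e^{(\mu-\epsilon)/k_BT}}{1+e^{(\mu'-\epsilon)/k_BT}} .
\end{equation}
Energies are measured from $C1$, which lies $E_1$ above the well bottom. The
finitely many subbands are at $\Delta_1=0<\Delta_2\equiv\Delta<\Delta_3<\cdots$.
The contact Fermi levels at flat band are $\mu_e$ and $\mu_c$. The
transmission factors $\Tr$, $\Tr_e$, $\Tr_c$ include all prefactors. They are
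nonnegative and bounded, vanish below the band edges, and are smooth except
for integrable singularities of their derivatives at those edges. The density
of well $i$ is an increasing function of its chemical potential,
\begin{equation}
n_i=\frac{\rho k_BT}{\pi}\int_{-E_1}^{\infty}A(\epsilon)
\ln\left[1+e^{(\mu_i-\epsilon)/k_BT}\right]d\epsilon,
\end{equation}
with $\rho=m^*/\pi\hbar^2$. Poisson's equation, Amp\`ere's law and the bias
condition close the system:
\begin{gather}
n_i=N_D^w+C(U_i-U_{i-1}),\qquad C=\varepsilon/e^2l,\label{poisson}\\
C\,\frac{dU_i}{dt}+J_i=J(t),\qquad i=0,\dots,N,\label{ampere}\\
eV=\phi_e(U_0)+\sum_{i=1}^{N-1}U_i+\phi_c(U_N).\label{bias}
\end{gather}
Here $N_D^w$ is the well doping, $\varepsilon$ is the permittivity, and
$\phi_{e,c}$ are the energy drops between the bulk of each contact and the
nearest charge plane. We take $\phi_{e,c}$ to be smooth, with
$\phi_{e,c}(0)=0$ and $\phi'_{e,c}\ge1/2$. The barrier and the half well alone
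contribute $(d+w/2)/l>1/2$ to this slope.

To study the stability of a stationary state, let
$K_{ij}=C^{-1}\partial J_i/\partial U_j$. By Eqs.~(\ref{flux}) and
(\ref{poisson}),
\begin{equation}
(Ku)_i=g_iu_i+a_i(u_i-u_{i-1})+b_i(u_i-u_{i+1}),\label{K}
\end{equation}
where $a_i=\partial J_i/\partial n_i\ge0$,
$b_i=-\partial J_i/\partial n_{i+1}\ge0$ and $a_0=b_N=0$. The rate $g_i$ is
$C^{-1}\partial J_i/\partial U_i$ at fixed densities, so NDC means $g_i<0$.
Results I and II use nothing about the currents except the form (\ref{K}) and
these signs.

A perturbation $ue^{st}$ at fixed voltage obeys
$(s+K)u=(\delta J/C)\one$ and $p^Tu=0$. Here $\one=(1,\dots,1)^T$ and
$p=(\phi_e',1,\dots,1,\phi_c')^T$, so that $W\equiv\sum_ip_i\ge N$. The
eigenvalues $s$ are therefore the $N$ zeros of
\begin{equation}
P(s)=\det\begin{pmatrix}s+K&-\one\\ p^T&0\end{pmatrix}
=\det(s+K)\,Z(s),\label{P}
\end{equation}
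where $Z(s)=p^T(s+K)^{-1}\one$ is proportional to the impedance. We call a
state stable if all these zeros have negative real part.

The eigenvalues $\alpha_0\le\dots\le\alpha_N$ of $K$ are real, because $K$ has
the characteristic polynomial of the symmetric tridiagonal matrix with the
same diagonal and off-diagonal entries $(a_{i+1}b_i)^{1/2}$. Since $K$ has
nonpositive off-diagonal entries, three conditions are equivalent \cite{bp}:
all $\alpha_j$ are positive; all leading principal minors of $K$ are positive;
$Kx>0$ for some $x>0$. (Inequalities and moduli of arrays are meant entry by
entry.) These conditions express stability at fixed current. When they hold,
$e^{-Kt}$ is nonnegative and decays, and its Laplace transform gives
\begin{equation}
\left|(s+K)^{-1}\right|\le K^{-1}\qquad(\mathrm{Re}\,s\ge0).\label{res}
\end{equation}
We then define the weights $y^T=p^TK^{-1}\ge0$. Their sum is the differential
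resistance, $\sum_iy_i=eC\,dV/dJ$. We write $(x)_+=\max(x,0)$.

(I) \emph{A state is stable at fixed voltage if the leading principal minors
of $K$ are positive and, for some $\lambda>0$,}
\begin{equation}
2\sum_iy_i(\lambda-g_i)_+<\lambda\sum_iy_i .\label{crit}
\end{equation}

To see this, note that $K\one=g$. Hence $y^Tg=W$ and
\begin{equation}
(s+\lambda)(s+K)^{-1}\one=\one-(s+K)^{-1}(g-\lambda\one).\label{id}
\end{equation}
We multiply by $p^T$ and use Eq.~(\ref{res}). For $\mathrm{Re}\,s\ge0$,
\begin{align}
|(s+\lambda)Z(s)|&\ge\sum_iy_i\left(g_i-|g_i-\lambda|\right)\nonumber\\
&=\sum_iy_i\left[\lambda-2(\lambda-g_i)_+\right]>0.\label{lower}
\end{align}
Neither factor in Eq.~(\ref{P}) vanishes there, which proves (I).

For $\lambda=0$ and triangular $K$, the estimate (\ref{id}) is the one behind
Lemma 3 of Ref.~\cite{wmkb}. The shift $\lambda$ is what allows us to admit
NDC barriers. If all $g_i\ge\lambda>0$, both hypotheses of (I) hold
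automatically. Applying (I) to $K-\sigma$ for every $\sigma<\lambda$ then
shows that all modes have $\mathrm{Re}\,s\le-\lambda$, whatever the value
of $N$.

For a DQW, condition (\ref{crit}) can be dropped. Each entry of the adjugate of
$s+K$ is a product of factors $a_i$ or $b_i$ and of principal minors of $s+K$.
If all $\alpha_j>0$, these minors are polynomials in $s$ with positive
coefficients, and so is $P$. For $N=2$, $P$ is quadratic, and its zeros lie in
the left half plane. Thus a DQW state that is stable at fixed current is
always stable at fixed voltage.

For a SL we need a bound on the weights that is independent of $N$. It is an
elementary case of the decay of inverses of band matrices \cite{dms}. Let
$D\ge\lambda+|g_i|+a_i+b_i$ and $\bar p\ge p_i$ for all $i$. Suppose that all
$\alpha_j>0$ and that $x=K^{-1}\one\le X\one$. From $K_{ii}x_i\ge1$ we get
$x_i\ge1/D$. The matrix $Q=I-K/D$ is nonnegative and satisfies $Qx\le qx$,
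with $q=1-1/(XD)$. Therefore $(Q^n)_{ij}\le XDq^n$, and each column of $Q^n$
has at most $2n+1$ nonzero entries. Summing $K^{-1}=D^{-1}\sum_nQ^n$ gives
\begin{equation}
y_i\le Y\equiv2\bar pX^3D^2,\qquad\sum_iy_i=p^Tx\ge N/D.\label{weights}
\end{equation}
If at most $k$ barriers have $g_i<\lambda$, the criterion (\ref{crit}) is
then satisfied whenever
\begin{equation}
k/N<\lambda/(2YD^2).\label{dilute}
\end{equation}
A small but finite fraction of NDC barriers is thus compatible with stability.
When their number stays bounded, we can say more.

(II) \emph{Suppose that at most $k$ barriers have $g_i<\lambda$, and let
$\alpha_*=\min_j|\alpha_j|$. There is a constant $c_0$, depending only on $k$,
$\lambda$, $D$ and $\bar p$, with the following property. If
$N\alpha_*^k>c_0$, then $P$ has no imaginary zero, and the number of unstable
modes at fixed voltage equals the number of negative $\alpha_j$. In
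particular, such a state is stable if and only if all leading principal minors
of $K$ are positive.}

We compare $K$ with $B=K+G$, where $G=\mathrm{diag}[(\lambda-g_i)_+]$ has rank
at most $k$. The row sums of $B$ are at least $\lambda$. Hence
Eqs.~(\ref{res}) and (\ref{id})--(\ref{weights}) apply to $B$, with
$X=1/\lambda$. Let $R=(s+B)^{-1}$, and let $Z_B$ and $P_B$ be formed with $B$.
For $\mathrm{Re}\,s\ge0$ these equations give
\begin{gather}
|R_{ij}|\le1/\lambda,\qquad|(p^TR)_j|\le Y,\nonumber\\
|(s+\lambda)(R\one)_i|\le2,\qquad|(s+\lambda)Z_B|\ge\lambda N/D.
\end{gather}
The upper left block of the inverse of the bordered matrix (\ref{P}) for $B$
is $R-R\one p^TR/Z_B$. Consequently
\begin{equation}
\frac{P}{P_B}=\det\left[I-G\left(R-\frac{R\one\,p^TR}{Z_B}\right)\right].
\end{equation}
This reduces to a determinant of order at most $k$ with bounded entries. The
entries of the last fraction are at most $2YD/(\lambda N)$ in modulus. Without
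that fraction we would have $\det(I-GR)=\det(s+K)/\det(s+B)$. Therefore
\begin{equation}
\frac{P(s)}{P_B(s)}=\frac{\det(s+K)}{\det(s+B)}+O(1/N),\label{ratio}
\end{equation}
uniformly in $\mathrm{Re}\,s\ge0$.

The eigenvalues $\beta_0\le\dots\le\beta_N$ of $B$ lie in $[\lambda,2D]$ by
Gershgorin's theorem. Weyl's inequalities for the symmetrized matrices
\cite{hj} give $\beta_j\le\alpha_{j+k}$. On the imaginary axis we thus have
$|s+\alpha_{j+k}|\ge|s+\beta_j|$. Each of the $k$ remaining quotients
$|s+\alpha|/|s+\beta|$ is at least $\alpha_*/2D$. The first term in
Eq.~(\ref{ratio}) therefore has modulus at least $(\alpha_*/2D)^k$ on the
axis, and it tends to 1 at infinity. Neither denominator vanishes in the closed
right half plane. Rouch\'e's theorem on a large half disk now yields (II).

Result II covers two-domain states whose wall and contact layers contain a
bounded number of barriers with $g_i<\lambda$, however negative their $g_i$
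may be within the bound $D$. It also shows that a Hopf bifurcation of such a
state requires $\alpha_*=O(N^{-1/k})$. In a long SL it can only occur where the
fixed-current problem is nearly singular, as it is at the ends of a branch.
This is consistent with the oscillations found numerically at branch ends
\cite{bed}.

We now count stable states. Suppose that a flux $J_*$ is carried by two uniform
fields $u_L<u_H$, with rates $g_L,g_H>0$. Call a stationary profile with
positive densities on an infinite or semi-infinite SL \emph{pinned} if $Kx=\one$
has a bounded positive solution. This expresses its stability at fixed current.

(III) \emph{Assume that at $J_*$ there are a pinned accumulation wall from
$u_L$ to $u_H$, a pinned depletion wall from $u_H$ to $u_L$, and a pinned layer
joining each contact to one of these fields. Then there is an integer $m$ such
that, for every $0<f<1$, the number $\mathcal N$ of stable states at the bias
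$eV=N[u_L+f(u_H-u_L)]$ obeys}
\begin{equation}
\liminf_{N\to\infty}\frac{\ln\mathcal N}{N}\ge
\frac{-f\ln f-(1-f)\ln(1-f)}{m}.\label{entropy}
\end{equation}

We shall use the following observation twice. Suppose that, for every $i$,
$J_i-J$ is positive on the upper $i$th face of a box in $U$ space and negative
on the lower one. Then the map $U\mapsto(J_i-J)$ has Brouwer degree one in the
box. If $\det K>0$ at all its zeros, the box contains exactly one stationary
state, and this state depends smoothly on $J$.

Along the tails of each pinned profile, $x_i$ tends to $1/g_L$ or $1/g_H$.
Indeed, any limit of translates of $x$ is a bounded solution of $Kx=\one$ with
constant coefficients. By Eq.~(\ref{K}), its supremum is at most $1/g$ and its
infimum is at least $1/g$.

Divide the inner barriers into blocks of length $m$, the last one having a
length between $m$ and $2m$. Label the blocks $L$ or $H$ at will, except that
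the end blocks must match the contact layers. Between the centers of consecutive
blocks, use the uniform field if their labels agree and the appropriate wall if
they differ. Use the contact layers at the ends. This defines a profile $\bar U$.
Joining the corresponding vectors $x$ in the same way defines $\bar x$. The
mismatches at the joints vanish as $m\to\infty$, so
\begin{equation}
J_i(\bar U)=J_*+o(1),\qquad[K(\bar U)\bar x]_i=1+o(1),
\end{equation}
uniformly in $i$, $N$ and the labels.

By continuity, we can choose $r>0$ such that the box
$|U_i-\bar U_i|\le r\bar x_i$ has three properties for all large $m$. First,
$K(U)\bar x\ge\one/2$ throughout it. Second,
$g_i\ge\lambda\equiv\min(g_L,g_H)/2$, except at a bounded number of barriers in
each wall or contact layer. Third, boxes with different labels are disjoint.
Since $J_i$ does not increase with $U_{i\pm1}$, on the upper $i$th face we have
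\begin{equation}
J_i(U)\ge J_i(\bar U+r\bar x)\ge J_*+Cr/2-o(1).
\end{equation}
The opposite bound holds on the lower face. For large $m$ and
$|J-J_*|\le Cr/4$, each box therefore contains exactly one stationary state.
For it, all $\alpha_j>0$, $K^{-1}\one\le2\bar x$ and $k/N=O(1/m)$. By
Eq.~(\ref{dilute}), it is stable at fixed voltage once $m$ is large.

At $J=J_*$ the same argument works with a radius $r=o(1)$. The bias there is
$eV/N=u_L+f'(u_H-u_L)+o(1)$, where $f'$ is the fraction of barriers in $H$
blocks. By Eq.~(\ref{weights}), $e\,dV/dJ\ge N/(CD)$ along the branch. For a
fixed large $m$, the branch thus covers all values of $eV/N$ within $r/(8D)$ of
$u_L+f'(u_H-u_L)$. Every labeling with $f'$ close enough to $f$ contributes a
stable state at the given bias. Counting these labelings with Stirling's formula
gives Eq.~(\ref{entropy}).

It remains to find parameters for which the currents (\ref{flux}) pin both
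walls. The relevant dimensionless quantities are
\begin{equation}
\nu=\frac{N_D^w}{C\Delta},\qquad\kappa=\frac{\rho}{C}=\frac{4l}{a_B},\qquad
\theta=\frac{\Tr(0,\Delta/2)}{\Tr(0,0)},
\end{equation}
where $a_B$ is the effective Bohr radius. Define the low and high field
intervals $I_L=[0,2\Delta/\kappa]$ and $I_H=[\Delta/2,3\Delta/4]$.

For the wells we assume $\Delta/5<E_1<\Delta/2$ and
$\sum_{j\ge3}(\Delta_j/\Delta-1/2)^{-2}\le1$. A deep square well satisfies both.
For the barriers we assume that $\Tr(0,U)$ is positive and has a positive
derivative on $[0,3\Delta/4]$, and that $\tau(U)=\Tr(0,U)+\Tr(-U,U)$ is
nondecreasing on $I_L$. For the contacts we assume that $\Tr_{e,c}(0,U)>0$ on
$I_L$, and that $\bar\mu-\mu_e$ and $\mu_c-\bar\mu$ lie in $[0,\Delta/4\kappa]$,
where $\bar\mu$ is the chemical potential of a neutral well. This range of
contact dopings includes flat bands at zero bias.

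(IV) \emph{Under these assumptions, let the doping satisfy}
\begin{equation}
\frac32\le\nu\le\frac\kappa4-1,\qquad
\nu+\frac12<\frac{\kappa(\kappa+8)}{36\,\theta}.\label{window}
\end{equation}
\emph{Let $\gamma>0$ and $k_BT$ be smaller than a threshold that does not depend
on $N$. Assign $I_L$ to the contact barriers, and $I_L$ or $I_H$ at will to each
inner barrier. For every flux in an interval independent of $N$, each of these
$2^{N-1}$ boxes contains exactly one stationary state, and it is stable at fixed
voltage. At some bias, at least $c\,2^{N-1}$ of these states coexist, with $c>0$
independent of $N$. The hypotheses of (III) also hold.}

In the derivation we set $\Delta=1$ and $t_0=\Tr(0,0)$. All limits refer to
$\gamma,T\to0$. They are uniform in $N$, because each flux involves at most three
fields, which range over a compact set. Equation (\ref{window}) implies
$\kappa\ge10$. In every box,
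\begin{equation}
\mu_i\to\frac{\nu+U_i-U_{i-1}}{\kappa}\in
\left[\frac{3}{4\kappa},\ \frac14-\frac1{4\kappa}\right].\label{mu}
\end{equation}

The product of two Lorentzians can be split into partial fractions. For any
function $\varphi$ this gives
\begin{multline}
\frac{z^2+4\gamma^2}{\gamma}\int A(\epsilon)A(\epsilon+z)\varphi(\epsilon)\,
d\epsilon\\
=\int A(\epsilon)\Big[\varphi(\epsilon)+\varphi(\epsilon-z)
+2\epsilon\,\frac{\varphi(\epsilon-z)-\varphi(\epsilon)}{z}\Big]d\epsilon .
\label{pf}
\end{multline}
We take $\varphi=\Tr S$ and $z=U-\Delta_j$, and introduce a smooth cutoff around
the peaks $\epsilon=0$ and $\epsilon=-z$. The part of $\varphi$ outside the
cutoff contributes $O(\gamma)$ to the left side and to its $U$ derivative. For
$U$ in $I_L$ or $I_H$, the band edge $-E_1$ stays away from the peaks, so the
remaining part is Lipschitz. Its difference quotient in Eq.~(\ref{pf}) is bounded
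even at $z=0$, and $\int|\epsilon|A\,d\epsilon\to0$ on bounded intervals. The
right side thus tends to $\pi[\varphi(0)+\varphi(-z)]$. If the two Fermi levels
also stay away from the peaks, $\varphi$ has bounded second derivatives inside
the cutoff, and the $U$ derivative converges as well.

Let $\eta$ denote the drop of the Fermi level across a barrier. For an inner
barrier, $\eta=\mu_i-\mu_{i+1}+U$ with $U=U_i$. By Eq.~(\ref{mu}), $S$ tends to
$\min(\mu_i,\eta)$ at $\epsilon=0$, to $\eta$ at $\epsilon=-U$, and to zero at
$\epsilon=\Delta_j-U$ for $j\ge2$. Writing $\hat J_i=J_i/\pi\gamma$, we obtain
\begin{gather}
(U^2+4\gamma^2)\hat J_i\to\Pi\equiv
\Xi(U)\min(\mu_i,\eta)+\Tr(-U,U)\,\eta,\nonumber\\
\Xi(U)=\Tr(0,U)\Big[1+\sum_{j\ge2}\frac{U^2}{(\Delta_j-U)^2}\Big].\label{Pi}
\end{gather}
On $I_H$ we have $\Tr(-U,U)=0$ and $\eta>\mu_i$, so that $\Pi=\Xi\mu_i$.

We now examine the faces of a box, letting both neighboring fields take any
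values in $[0,3/4]$. At $U=0$ we have $n_i\le N_D^w\le n_{i+1}$, and hence
$J_i\le0$ exactly. At $U=2/\kappa$, both $\eta$ and $\mu_i$ are at least
$1/(2\kappa)+4/\kappa^2$ in the limit, and $\tau\ge2t_0$. At $U=1/2$,
$\mu_i\le(\nu+1/2)/\kappa$. At $U=3/4$, $\mu_i\ge\nu/\kappa$. Up to terms $o(1)$,
Eq.~(\ref{Pi}) then yields
\begin{align}
\hat J_i&\ge t_0(\kappa+8)/4&&(U=2/\kappa),\nonumber\\
\hat J_i&\le9\theta t_0(\nu+1/2)/\kappa&&(U=1/2),\nonumber\\
\hat J_i&\ge16\theta t_0\nu/\kappa&&(U=3/4).
\end{align}
The inner faces therefore have the required signs when $\hat J=J/\pi\gamma$ lies
in a closed subinterval of
\begin{equation}
\frac{9\theta(\nu+1/2)}{\kappa}<\frac{\hat J}{t_0}<
\min\left\{\frac{\kappa+8}{4},\frac{16\theta\nu}{\kappa}\right\}.\label{Jwin}
\end{equation}
This interval is nonempty by Eq.~(\ref{window}).

At the contacts, $\eta=\mu_e+\phi_e-\mu_1$ or $\eta=\mu_N-\mu_c+\phi_c$. At $U=0$
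we again have $\eta\le0$, and the flux is nonpositive. At $U=2/\kappa$, the bound
$\phi_{e,c}\ge1/\kappa$ gives $\eta\ge2/\kappa^2$ in the limit. The contact fluxes
contain a single Lorentzian, so they stay bounded away from zero on these faces,
whereas $J=O(\gamma)$. Thus the degree is one in every box.

Next we show that all $g_i$ are positive at every stationary state in a box. On
$I_H$, the Fermi levels stay away from the peaks that contribute, and
\begin{equation}
\hat J_i\to\mu_i\Tr(0,U)\Big[\frac1{U^2}+\frac1{(1-U)^2}
+\sum_{j\ge3}\frac1{(\Delta_j-U)^2}\Big].
\end{equation}
At fixed $\mu_i$, this has a positive $U$ derivative on $[1/2,3/4]$.

On $I_L$, the condition $J_i=J>0$ implies $\eta>0$. Equations (\ref{Pi}) and
(\ref{Jwin}) then give $\min(\mu_i,\eta)\le(\kappa+8)U^2/8+o(1)$. On the other
hand, $\mu_i\ge(3/4+U)/\kappa-o(1)$. The second bound exceeds the first at both
ends of $I_L$, and hence throughout it by concavity of their difference. So
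$\eta<\mu_i$ by a fixed margin, and both Fermi levels lie above the peaks at $0$
and $-U$. Locally $\Pi=\eta\,\Theta(U)$, where $\Theta=\Xi+\Tr(-U,U)$ is
nondecreasing and at least $2t_0$. Differentiating at fixed densities, we find
\begin{align}
(U^2+4\gamma^2)\,\frac{\partial\hat J_i}{\partial U}
&=\Theta+\eta\,\Theta'-2U\hat J+o(1)\nonumber\\
&\ge t_0(1-8/\kappa)-o(1)>0 .
\end{align}

At a contact, $J=O(\gamma)$ forces $\eta\to0$. Since $|S|\le\eta$, the term
containing $\partial\Tr_{e,c}/\partial U$ vanishes in the limit. Both Fermi levels
lie above $C1$, so the remaining term gives
$Cg\ge\pi\Tr_{e,c}(0,U)\phi'_{e,c}-o(1)>0$.

Now fix $\gamma$ and $T$ small enough. By compactness, $g_i\ge\lambda>0$ at all
these states, with $\lambda$ independent of $N$ and of the box. Hence $\det K>0$,
each box contains exactly one state, and that state is stable by (I). If the flux
interval has length $\delta J$, Eq.~(\ref{weights}) shows that each branch covers
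a range of $eV$ of length at least $N\delta J/(CD)$. All the branches lie in
$0\le eV\le2N\bar p\Delta$. The average number of coexisting states over this
range is thus at least $c\,2^{N-1}$, with $c=\delta J/(2\bar pCD\Delta)$.

Finally we verify the hypotheses of (III). Let $j(u)$ be the flux at the uniform
field $u$. It crosses $J$ exactly once in each of $I_L$ and $I_H$, because the face
inequalities hold and $j'=Cg>0$ at every crossing. These crossings are $u_L$ and
$u_H$. Letting $N\to\infty$ along subsequences in the patterns
$L\cdots LH\cdots H$, $H\cdots HL\cdots L$ and $L\cdots L$ produces two walls and
two contact layers. They are pinned, since $1/D\le x_i\le1/\lambda$ along the way.
Any limit of translates of a tail is a stationary profile with values in a single
interval. Since $J_i$ does not increase with $U_{i\pm1}$, such a profile obeys
$j(\sup U)\le J\le j(\inf U)$, and so it equals $u_L$ or $u_H$. This completes the
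derivation of (IV).

The window (\ref{window}) has a simple interpretation. Its lower end ensures that
one well holds enough electrons to be depleted at an abrupt drop of the field. Its
$\kappa^2$ upper end comes from Pauli blocking, which the drift model omits. The
valley current grows with the doping, whereas our bound on the current through a
low field barrier next to a wall does not.

As an illustration, take $E_1=\Delta/3$ and, near $C1$, the high-barrier form
$\Tr\propto(E_1+\epsilon)(E_1+\epsilon+U)e^{\beta(\epsilon+U/2)}$ with
$\beta\ge0$. The two linear factors are the squared wave numbers on either side of
the barrier \cite{bps}. Then $\tau\propto E_1\cosh(\beta U/2)+U\sinh(\beta U/2)$
is nondecreasing, and $\theta=\frac52e^{\beta\Delta/4}$. A GaAs SL with
$l\simeq40$~nm has $\kappa\simeq16$. For $\kappa=16$ and $\beta\Delta\le0.7$,
Eq.~(\ref{window}) becomes $3/2\le\nu\le3$. With sufficiently narrow levels and low
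temperature, ten such wells have at least 512 stable branches.

In summary, we have obtained a stability criterion at fixed voltage for the
microscopic sequential tunneling model with any number of wells, and an exact count
of unstable modes for long SL. Whenever both types of wall are pinned and are
compatible with the contacts, the number of stable states at a given bias is
exponentially large. In the doping window (\ref{window}), a fixed fraction of all
$2^{N-1}$ field patterns coexist. The window is a sufficient condition. We have not
estimated the threshold for $\gamma$ and $T$, and the samples of Ref.~\cite{apmb}
lie outside the window. Results I--III carry no restriction on linewidth or
temperature. How to select a given pattern with voltage pulses remains open.

\begin{thebibliography}{99}
\bibitem{grahn} H.~T. Grahn \emph{et al.}, Phys. Rev. Lett. \textbf{67}, 1618
(1991).
\bibitem{reviews} A. Wacker, Phys. Rep. \textbf{357}, 1 (2002); L.~L. Bonilla and
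H.~T. Grahn, Rep. Prog. Phys. \textbf{68}, 577 (2005).
\bibitem{apmb} R. Aguado, G. Platero, M. Moscoso, and L.~L. Bonilla, Phys. Rev. B
\textbf{55}, R16053 (1997).
\bibitem{wmkb} A. Wacker, M. Moscoso, M. Kindelan, and L.~L. Bonilla, Phys. Rev. B
\textbf{55}, 2466 (1997).
\bibitem{mgb} M. Moscoso, J. Gal\'an, and L.~L. Bonilla, SIAM J. Appl. Math.
\textbf{60}, 2029 (2000).
\bibitem{bps} L.~L. Bonilla, G. Platero, and D. S\'anchez, Phys. Rev. B
\textbf{62}, 2786 (2000); see Sec.~II and Eq.~(46) of arXiv:cond-mat/9909449.
\bibitem{fronts} A. Carpio, L.~L. Bonilla, A. Wacker, and E. Sch\"oll, Phys. Rev. E
\textbf{61}, 4866 (2000); A. Carpio, L.~L. Bonilla, and G. Dell'Acqua, Phys. Rev. E
\textbf{64}, 036204 (2001).
\bibitem{lattice} J.~P. Keener, SIAM J. Appl. Math. \textbf{47}, 556 (1987);
R.~S. MacKay and J.-A. Sepulchre, Physica D \textbf{82}, 243 (1995); J. Hesoun,
P. Stehl\'{\i}k, and J. Volek, arXiv:2609.25868.
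\bibitem{bp} A. Berman and R.~J. Plemmons, \emph{Nonnegative Matrices in the
Mathematical Sciences} (SIAM, Philadelphia, 1994), Chap.~6.
\bibitem{dms} S. Demko, W.~F. Moss, and P.~W. Smith, Math. Comp. \textbf{43}, 491
(1984).
\bibitem{hj} R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis} (Cambridge
University Press, Cambridge, 1985), Sec.~4.3.
\bibitem{bed} L.~L. Bonilla, R. Escobedo, and G. Dell'Acqua, Phys. Rev. B
\textbf{73}, 115341 (2006).
\end{thebibliography}

\end{document}
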